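\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\im}{\mathfrak{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Multiple Poles of $\Vert f\Vert^{2\lambda}$\\
and the Verdier Monodromy of an Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
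\maketitle

\hfill{\it A singular point always leaves a pole behind.}

\parag{Abstract}
Let $f=(f_1,\dots,f_r)$ generate an arbitrary proper non-zero ideal $\ia$ of holomorphic germs on $\C^n$. We prove that the highest order of a pole of the distribution
$$\Vert f\Vert^{2\lambda}=\big(\vert f_1\vert^2+\dots+\vert f_r\vert^2\big)^\lambda$$
in $-\alpha-\N$ is the nilpotent order of the Verdier monodromy of $\ia$ for the eigenvalue $\exp(2i\pi\alpha)$. So every root of the Bernstein--Sato polynomial of an ideal gives a pole after an integer shift. This extends to ideals a theorem of Barlet for one function.

We then show that if $\ia\subset\im^k$, these orders add up to at least $k$, and that this bound is sharp. It follows that a subscheme is smooth if and only if its Verdier monodromy is trivial, if and only if all the poles are simple and integral, if and only if its Bernstein--Sato polynomial has degree one. The subscheme is not assumed to be reduced or a complete intersection.

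\parag{AMS classification} 32 S 40; 14 F 10; 14 B 05; 32 A 27.

\parag{Key words} Archimedean zeta function; Verdier specialization; Bernstein--Sato polynomial of an ideal; Hermitian pairing; Hodge filtration.

\tableofcontents

\section{Introduction}

\subsection{The two problems}

For one holomorphic function $f$, the poles of $\vert f\vert^{2\lambda}$ are integer shifts of roots of the Bernstein polynomial. Barlet \cite{B84a,B84b} proved the converse statement: each eigenvalue of the Milnor monodromy produces poles, and Jordan blocks produce multiple poles. Kashiwara \cite{K} and Sabbah \cite{Sab} gave this phenomenon its $\D$-module form. More precise results for one function are in \cite{DLY} and \cite{LY}. Budur, Shi and Zuo \cite{BSZ} extended Barlet's theorem to the products $\prod\vert f_i\vert^{2\lambda_i}$, which describe the union of the hypersurfaces $\{f_i=0\}$.

We are concerned with their intersection, that is, with the ideal $\ia=(f_1,\dots,f_r)$. The three objects above have counterparts for $\ia$:
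\begin{itemize}
\item the distribution $\Vert f\Vert^{2\lambda}$, whose candidate poles are described in \cite{LVZ} by resolutions and Newton polyhedra;
\item the monodromy of Verdier's specialization to the normal cone \cite{Ve};
\item the polynomial $b_\ia$ of Budur, Musta\c{t}\u{a} and Saito, who related it to this monodromy \cite{BMS}.
\end{itemize}

The first problem is to decide which candidate series of poles occur, and with what order. The norm only sees an average over the directions of the normal cone, so contributions of the monodromy might cancel.

The second problem is to decide whether these invariants detect singularities. For a hypersurface they do, by the theorem of A'Campo \cite{AC} for the monodromy and by that of Brian\c{c}on and Maisonobe \cite{BM} for the Bernstein polynomial. For local complete intersections one can use the minimal exponent, see \cite{CDMO} and \cite{Di}. We know of no earlier answer for a general ideal. A'Campo's argument by Lefschetz numbers cannot give one: there is a singular subvariety whose Verdier monodromy is the identity on the cohomology of every stalk (section 6).

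We solve both problems for all ideals.

\subsection{The main results}

Let $X$ be a connected open neighborhood of $0$ in $\C^n$. Let $f:X\to\C^r$ be holomorphic and not identically zero, with $f(0)=0$. Its components generate an ideal $\ia$, which defines a complex subspace $Z$, possibly non-reduced. We write $\im$ for the maximal ideal at $0$.

The norm $\Vert\cdot\Vert$ may be any Hermitian norm on $\C^r$ depending in a $C^\infty$ way on $x\in X$. For $\phi\in C_c^\infty(X)$ put
$$F(\lambda,\phi):=\int_X\Vert f\Vert^{2\lambda}\,\phi\,dx ,$$
where $dx$ is the Lebesgue measure. By resolution of singularities, $F$ extends meromorphically to $\C$, and its poles are negative rational numbers.

For $\alpha\in\,]0,1]\cap\Q$ and for an open set $U\Subset X$, let $p_U(\alpha)$ be the highest order of a pole of $F(\cdot,\phi)$ in $-\alpha-\N$, as $\phi$ runs through $C^\infty_c(U)$. It is $0$ if there is no such pole. Let $d_U(\alpha)$ be the nilpotent order over $U$ of the Verdier monodromy for the eigenvalue $\exp(2i\pi\alpha)$ (Definition \ref{defd}). We write $p(\alpha)$ and $d(\alpha)$ for their values on sufficiently small neighborhoods $U$ of $0$.

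\begin{thm}\label{A}
For all $U$ and all $\alpha$ we have $p_U(\alpha)=d_U(\alpha)$.
\end{thm}

In every statement involving $b_\ia$ we assume, as in \cite{BMS}, that the $f_i$ are algebraic, and $b_\ia$ denotes the local polynomial at $0$. It is normalized so that $b_\ia(s)=s+c$ when $Z$ is smooth of codimension $c$.

\begin{cor}\label{Acor}
The integer $p(\alpha)$ depends neither on the generators nor on the norm, and it depends on $\alpha$ only through its denominator. It is positive if and only if $b_\ia$ has a root in $-\alpha-\N$. It is at most the number of such roots, counted with multiplicity.
\end{cor}

Put
$$L(\ia):=\sum_\alpha p(\alpha)=\sum_\alpha d(\alpha).$$
This is the degree of the minimal polynomial of the Verdier monodromy near $0$. By the corollary, $L(\ia)\le\deg b_\ia$.

\begin{thm}\label{Bthm}
Let $L=L(\ia)$. There is a constant $C$ such that, for $x$ near $0$ and for all $y\in\C^r$,
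\begin{equation}\label{ineq}
\Big\vert\sum_i y_if_i(x)\Big\vert^L\le C\,\Vert f(x)\Vert\,
\Big(\Big\vert\sum_i y_i\,df_i(x)\Big\vert+\Vert f(x)\Vert\,\vert y\vert\Big)^L .
\end{equation}
If $\ia\subset\im^k$, then $L\ge k$.
\end{thm}

\begin{thm}\label{Cthm}
The following conditions are equivalent.
\begin{enumerate}
\item The complex space $Z$ is smooth at $0$.
\item Near $0$, every pole of $\Vert f\Vert^{2\lambda}$ is simple and is an integer.
\item Over a neighborhood of $0$, the Verdier monodromy is the identity, as an automorphism of a perverse sheaf.
\item (In the algebraic case.) The polynomial $b_\ia$ has degree one.
\end{enumerate}
\end{thm}

Theorem \ref{A} determines each series of poles and its highest order, but not the point where the series begins. An integer shift cannot be avoided, since already for $r=1$ a root of the Bernstein polynomial need not be a pole \cite{DLY}.

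Section 2 collects the results that we quote. Section 3 shows that the averaging over normal directions loses no pole, up to integer shifts. The theorems are proved in sections 4 and 5.

\section{The specialization and its $\D$-module}

\subsection{The deformation to the normal cone}

Let $Y:=X\times\C^r\times\C$, with coordinates $(x,z,t)$, and let $Y_0:=\{t=0\}$. Let $W$ be the closure in $Y$ of the connected submanifold
$$W^*:=\{(x,z,t)\ :\ t\ne0,\ z=f(x)/t\}.$$
The space $W$, with its function $t$, is the analytic spectrum of the extended Rees algebra of $\ia$. So it does not depend on the generators. Its fiber over $t=0$ is the normal cone of $Z$.

The {\bf Verdier specialization} is the perverse sheaf of nearby cycles along $t$ of the constant sheaf on $W^*$. Its monodromy $T$ is the {\bf Verdier monodromy}. Both are defined over $\Q$, and the eigenvalues of $T$ are roots of unity.

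\begin{defn}\label{defd}
The nilpotent order $d_U(\alpha)$ is the least integer $d\ge0$ such that $(T-e^{2i\pi\alpha})^d$ vanishes over $U\times\C^r$ on the generalized eigenspace of $T$ for $e^{2i\pi\alpha}$, taken in the category of perverse sheaves.
\end{defn}

Because of the rational structure, $d_U(\alpha)$ depends only on the denominator of $\alpha$. In particular it is unchanged if $T$ is replaced by $T^{-1}$.

Let $\B$ be the $r$-th algebraic local cohomology sheaf of $\OO_Y[t^{-1}]$ along $\{tz=f(x)\}$. It is a regular holonomic left $\D_Y$-module. Over $\D_Y[t^{-1}]$ it is generated by
$$\delta:=\Big[\prod_{i=1}^r(z_i-f_i/t)^{-1}\Big].$$
Let $\M\subset\B$ be the minimal extension of $\B\vert_{t\ne0}$. It is the $\D$-module of the intersection complex of $W$, and $\M[t^{-1}]=\B$.

Let $\sigma$ be the distribution on $\{t\ne0\}$ obtained by integrating over the graph $W^*$ against the Lebesgue measure in $(x,t)$. In the coordinates $(x,z-f/t,t)$ it is the Dirac distribution in the middle variables. Thus $P\delta=0$ implies $P\sigma=0$ on $\{t\neq 0\}$, for any holomorphic differential operator $P$.

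\subsection{Some known facts}

We write $V^0\D$ for the subring of $\D_Y$ generated by $\OO_Y$, the $\partial_{x_j}$, the $\partial_{z_i}$ and $t\partial_t$. The letter $\chi$ denotes a function of $t$ in $C_c^\infty(\C)$, with small support and equal to $1$ near $0$.

\begin{enumerate}
\item[(F1)] {\bf The $V$-filtration} (Kashiwara, Malgrange; see \cite[\S3]{S88}).
The module $\M$ has a decreasing, exhaustive, locally discrete filtration $(V^\beta)_{\beta\in\Q}$ by coherent $V^0\D$-modules. It satisfies $tV^\beta\subset V^{\beta+1}$, with equality for $\beta>-1$, and $N:=t\partial_t-\beta$ is locally nilpotent on $\Gr_V^\beta$. For $\alpha\in\,]0,1]$, the pair $(\Gr_V^{\alpha-1},N)$ corresponds under the Riemann--Hilbert correspondence to the nearby cycles for the eigenvalue $e^{-2i\pi\alpha}$, with a non-zero multiple of the logarithm of the unipotent part of $T$. So the nilpotent order of $N$ on $\Gr_V^{\alpha-1}$ over $U\times\C^r$ is $d_U(\alpha)$.

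\item[(F2)] {\bf Hermitian duality} (\cite{K}, \cite[\S3]{Sab}).
Since the intersection complex is self-dual, $\M$ carries a non-degenerate pairing $S$ with values in distributions, such that $S(Pm,Qm')=P\bar Q\,S(m,m')$. On $\{t\ne0\}$ the distribution $S(\delta,\delta)$ is a non-zero constant times $\sigma$, and we take this constant to be $1$. For sections $m,m'$ of $V^{\alpha-1}$ and a test function $\varphi(x,z)$, the formula
$$\mathrm{Res}_{s=-\alpha}\,\big\langle S(m,m'),\vert t\vert^{2s}\varphi\chi\big\rangle$$
defines a non-degenerate pairing on $\Gr_V^{\alpha-1}$, with values in distributions on $Y_0$. In particular, every non-zero germ of $\Gr_V^{\alpha-1}$ pairs non-trivially with some germ.

\item[(F3)] {\bf The Hodge filtration} (\cite[\S3.2, \S5]{S88}, \cite[Theorem 3.21]{S90}).
The module $\M$ underlies a pure Hodge module. So it has a good filtration $F_\bullet$ which induces a good filtration on each $\D_{Y_0}$-module $\Gr_V^\beta$ and which satisfies
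$$t\,(F_p\cap V^\beta)=F_p\cap V^{\beta+1}\qquad\text{for }\beta>-1 .$$
We index it so that $F_p=F_p\D_Y\cdot\delta$ on $\{t\ne0\}$.

\item[(F4)] {\bf The polynomial $b_\ia$} (\cite{BMS}).
On $X\times\C^r$, with coordinates $(x,w)$, let $\delta_f:=[\prod_i(w_i-f_i)^{-1}]$. Then $b_\ia$ is the monic polynomial of least degree such that, over a neighborhood of $0\in X$,
$$b_\ia\Big(-\sum_i\partial_{w_i}w_i\Big)\delta_f\ \in\sum_{\vert a\vert>\vert b\vert}\D_X\,w^a\partial_w^b\,\delta_f .$$
It depends only on $\ia$, and its roots are negative rational numbers. Their images under $s\mapsto e^{2i\pi s}$ are exactly the eigenvalues of $T$ over a small neighborhood of $0$.
\end{enumerate}

Put $\V:=V^{>-1}$. By (F1), near each point of $U\times\C^r\times\{0\}$ we have
\begin{equation}\label{minpol}
\prod_\alpha(t\partial_t-\alpha+1)^{d_U(\alpha)}\ \V\ \subset\ t\V ,
\end{equation}
where the product is over the finitely many $\alpha$ that occur near this point. Moreover $t^k\delta\in\V$ near this point for $k$ large.

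\section{Mellin transforms on the deformation space}

We fix $U\Subset X$ and write $d^*t$ for the Lebesgue measure on $\C$ divided by $\pi\vert t\vert^2$.

\subsection{Homogeneous test functions}

Let $K\subset U$ be compact and let $k\in\Z$. We denote by $E_k$ the Fr\'echet space of $C^\infty$ functions $\Psi(x,w)$ on $U\times(\C^r\setminus\{0\})$ which vanish for $x\notin K$ and satisfy
$$\Psi(x,cw)=c^{-k}\Psi(x,w)\qquad\text{for all }c\in\C^* .$$
For $\Re\lambda$ large put
$$G(\lambda,\Psi):=\int_U\Vert f\Vert^{2\lambda}\,\Psi(x,f(x))\,dx .$$
These test functions, unlike those in $C_c^\infty(U)$, can separate the directions of the normal cone.

\begin{lemma}\label{hom}
The function $G$ extends meromorphically to $\C$, with values in the continuous dual of $E_k$. Its poles are rational, and those in $-\alpha+\Z$ have order at most $p_U(\alpha)$.
\end{lemma}

\parag{Proof}
Take a log resolution $\varpi$ of $\ia$ over a neighborhood of $K$. In local coordinates $v$ we have $f\circ\varpi=v^\nu u$, where $v^\nu$ is a monomial and the holomorphic vector $u$ does not vanish. The integrand becomes
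$$\vert v^\nu\vert^{2\lambda}(v^\nu)^{-k}\cdot\Vert u\Vert^{2\lambda}\,\Psi(\varpi,u)\,\varpi^*dx .$$
The second factor is a smooth form, entire in $\lambda$ and continuous in $\Psi$. Integration by parts in the monomial factor gives the meromorphic extension, with rational poles. It also shows that near any $\lambda_0$ the function $(\lambda-\lambda_0)^nG(\lambda,\Psi)$ is holomorphic and is bounded by a fixed continuous seminorm of $\Psi$. So it is enough to bound the orders of the poles on a dense subspace of $E_k$.

Restriction identifies $E_k$ with the space of smooth functions on the sphere bundle $\{\Vert w\Vert=1\}$ which are supported over $K$ and have weight $-k$ under the circle action. In a smooth orthonormal frame this bundle is $U\times S^{2r-1}$. The expansion in spherical harmonics converges in $C^\infty$, and it preserves the weight and the support in $x$. Hence the functions
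$$\Psi=\phi(x)\,\frac{w^a\bar w^b}{\Vert w\Vert^{2\vert b\vert}},
\qquad \vert a\vert-\vert b\vert=-k,\quad \phi\in C^\infty(U),\ \mathrm{supp}\,\phi\subset K,$$
span a dense subspace of $E_k$. For such a function,
$$G(\lambda,\Psi)=F\big(\lambda-\vert b\vert,\ \phi f^a\bar f^b\big).$$
As $\phi f^a\bar f^b$ belongs to $C_c^\infty(U)$, the poles of the right-hand side in $-\alpha+\Z$ have order at most $p_U(\alpha)$. \fin

\subsection{The comparison}

For $\psi\in C_c^\infty(U\times\C^r\times\C)$ and $\Re s>0$ put
$$I(s,\psi):=\int_{U\times\C^*}\psi\big(x,f(x)/t,t\big)\,\vert t\vert^{2s}\,dx\,d^*t .$$

\begin{prop}\label{comp}
\begin{enumerate}
\item The function $I(\cdot,\psi)$ extends meromorphically to $\C$, and its poles in $-\alpha+\Z$ have order at most $p_U(\alpha)$.
\item For each $\phi\in C_c^\infty(U)$ there is $\varphi\in C_c^\infty(U\times\C^r)$ such that $F(\cdot,\phi)$ and $I(\cdot,\varphi\chi)$ have the same poles on the negative real axis, with the same orders.
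\end{enumerate}
\end{prop}

\parag{Proof}
For $\varphi\in C_c^\infty(U\times\C^r)$ and $k\in\Z$, let $H_\infty(\lambda)$ and $H_0(\lambda)$ be the integrals of
$$\varphi(x,\tau f(x))\,\tau^k\vert\tau\vert^{-2\lambda}\,dx\,d^*\tau$$
over $\{\vert\tau\vert\ge1\}$ and over $\{\vert\tau\vert\le1\}$ respectively. The function $H_0$ is holomorphic for $2\Re\lambda<k$. On a compact set, the volume of $\{\Vert f\Vert\le\rho\}$ is $O(\rho^\varepsilon)$ for some $\varepsilon>0$. So $H_\infty$ is holomorphic for $2\Re\lambda>k-\varepsilon$.

For $2\Re\lambda<k$ and $w\ne0$ define
$$\Psi_\lambda(x,w):=\Vert w\Vert^{-2\lambda}\int_{\C^*}\varphi(x,\tau w)\,\tau^k\vert\tau\vert^{-2\lambda}\,d^*\tau .$$
A change of the variable $\tau$ shows that $\Psi_\lambda$ lies in $E_k$, and it depends holomorphically on $\lambda$. In the strip $k-\varepsilon<2\Re\lambda<k$, Fubini's theorem gives
\begin{equation}\label{strip}
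H_\infty(\lambda)=G(\lambda,\Psi_\lambda)-H_0(\lambda).
\end{equation}
By Lemma \ref{hom}, this formula continues $H_\infty$ to the whole plane, with poles of order at most $p_U(\alpha)$ in $-\alpha+\Z$.

To prove 1, note that the region $\{\vert t\vert\ge1\}$ contributes an entire function to $I$. For $\vert t\vert\le1$ write
$$\psi=\sum_{i+j<J}\varphi_{ij}(x,z)\,t^i\bar t^j+O(\vert t\vert^J).$$
The remainder contributes a function holomorphic for $2\Re s>-J$. With $\tau=1/t$ we have
$$t^i\bar t^j\vert t\vert^{2s}=\tau^{j-i}\vert\tau\vert^{-2(s+j)} .$$
So the term of index $(i,j)$ contributes $H_\infty(s+j)$, formed with $\varphi=\varphi_{ij}$ and $k=j-i$. Since $J$ is arbitrary, this proves 1.

To prove 2, take $k=0$ and $\varphi=\phi(x)\kappa(\Vert z\Vert^2)$, where $\kappa\in C_c^\infty(]0,\infty[)$ is non-negative and not zero. Then
$$G(\lambda,\Psi_\lambda)=F(\lambda,\phi)\int_0^\infty\kappa(\rho)\rho^{-\lambda-1}\,d\rho .$$
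The last integral is entire, and it is positive for real $\lambda$. Also $I(\lambda,\varphi\chi)-H_\infty(\lambda)$ is entire, and $H_0$ is holomorphic for $\Re\lambda<0$. So 2 follows from \eqref{strip}. \fin

\section{Existence and order of the poles}

\subsection{Upper bounds}

Let $m=P\delta$ be a local section of $\B$, with $P\in\D_Y[t^{-1}]$. Let $\psi$ be a test function supported where $P$ is defined. For $\Re s$ large put
$$\langle m,\psi\rangle_s:=\frac1\pi\,\big\langle\sigma,\ {}^tP(\vert t\vert^{2s-2}\psi)\big\rangle ,$$
where ${}^tP$ is the transposed operator. This is an absolutely convergent integral. It is the limit of the same expressions with $\psi$ cut off near $t=0$, so it depends only on $m$ and not on $P$.

We have $\langle\delta,\psi\rangle_s=I(s,\psi)$. By the Leibniz rule, for each $J\in\N$ there is a finite sum
\begin{equation}\label{leib}
\langle m,t^J\psi\rangle_s=\sum_i s^i\,I(s-l,t^J\psi_i),
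\end{equation}
where the $\psi_i$ are test functions and the integer $l$ depends only on $P$. In particular $\langle m,\psi\rangle_s$ is meromorphic in $s$.

\begin{lemma}\label{upper}
Let $\U\subset\B$ be a finitely generated $V^0\D$-submodule on a neighborhood of a point of $Y_0$. Assume that $t^k\delta\in\U$ for some $k\in\N$, and that $B(-t\partial_t)\U\subset t\U$ for some non-zero polynomial $B$. Let $\varphi(x,z)$ be a test function supported near this point. Then the order of the pole of $I(\cdot,\varphi\chi)$ at any $s_1$ is at most the number of roots of $B$ in $s_1-k+\N$, counted with multiplicity.
\end{lemma}

\parag{Proof}
Fix generators of $\U$. The transpose of an operator in $V^0\D$ sends $t^J\vert t\vert^{2s-2}\psi$ to a sum of terms of the same form, with coefficients polynomial in $s$. Apply \eqref{leib} to the generators. We obtain a number $s_0$, independent of $J$, such that $\langle t^Jm,\psi\rangle_s$ is holomorphic for $\Re s>s_0-J/2$, for every section $m$ of $\U$ and every $\psi$.

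Put $B_J(s):=\prod_{0\le j<J}B(s+j)$. From $(-t\partial_t+j)t^j=t^j(-t\partial_t)$ we get
$$B_J(-t\partial_t)\,\U\subset t^J\U .$$
Take $\psi=\bar t^k\varphi\chi$. Since $\partial_t\psi$ vanishes near $t=0$, for any section $m$ the difference
$$\langle-t\partial_tm,\psi\rangle_s-s\,\langle m,\psi\rangle_s$$
is entire. Hence, up to an entire function,
$$B_J(s)\,I(s+k,\varphi\chi)=B_J(s)\,\langle t^k\delta,\psi\rangle_s
=\big\langle B_J(-t\partial_t)\,t^k\delta,\psi\big\rangle_s .$$
The right-hand side is holomorphic for $\Re s>s_0-J/2$. Taking $J$ large gives the result. \fin

\subsection{Proofs of Theorem \ref{A} and of its corollary}

\parag{Proof of Theorem \ref{A}}
Apply Lemma \ref{upper} with $\U=\V$ and with the polynomial given by \eqref{minpol}. Its roots in the class $-\alpha+\Z$ number at most $d_U(\alpha)$. Using a partition of unity in $(x,z)$, we see that for every $\varphi\in C_c^\infty(U\times\C^r)$ the poles of $I(\cdot,\varphi\chi)$ in $-\alpha+\Z$ have order at most $d_U(\alpha)$. Part 2 of Proposition \ref{comp} gives $p_U(\alpha)\le d_U(\alpha)$.

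Conversely, let $d\ge1$ be such that $N^{d-1}$ is not zero on the stalk of $\Gr_V^{\alpha-1}$ at some point of $U\times\C^r$. By (F2) there are sections $m,m'$ of $V^{\alpha-1}$ near this point, and a test function $\varphi$ with arbitrarily small support, such that
$$\mathrm{Res}_{s=-\alpha}\,\big\langle S\big((t\partial_t-\alpha+1)^{d-1}m,\,m'\big),\vert t\vert^{2s}\varphi\chi\big\rangle\ne0 .$$
Up to entire functions, transposing $t\partial_t-\alpha+1$ multiplies the expression by $-(s+\alpha)$. So
$$R(s):=\big\langle S(m,m'),\vert t\vert^{2s}\varphi\chi\big\rangle$$
has a pole of order at least $d$ at $-\alpha$.

Write $m=P\delta$ and $m'=Q\delta$, with $P,Q\in\D_Y[t^{-1}]$. Then $S(m,m')=P\bar Q\sigma$ on $\{t\ne0\}$. The distribution $S(m,m')$ has finite order on the support of $\varphi\chi$. So, for $\Re s$ large, $R(s)$ is the limit of the values obtained by cutting off the test function near $t=0$. We may therefore transpose $P\bar Q$, and we find a finite sum
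$$R(s)=\sum_i s^i\,I(s-l,\psi_i),$$
with $l\in\Z$ and $\psi_i\in C_c^\infty(U\times\C^r\times\C)$. One of the functions $I(\cdot,\psi_i)$ has a pole of order at least $d$ in $-\alpha+\Z$. Part 1 of Proposition \ref{comp} gives $d\le p_U(\alpha)$. \fin

\parag{Proof of Corollary \ref{Acor}}
The independence statements hold for $d(\alpha)$ by section 2.1, so they hold for $p(\alpha)$. The criterion for $p(\alpha)>0$ follows from the theorem and (F4).

For the last assertion, substitute $w=tz$ in the relation of (F4). The section $\delta_f$ becomes $t^{-r}\delta$, and $w^a\partial_w^b$ becomes $t^{\vert a\vert-\vert b\vert}z^a\partial_z^b$. On the sections obtained by this substitution, $\sum_i\partial_{w_i}w_i$ acts as $t\partial_t+r$. After multiplication by $t^r$ we get
$$b_\ia(-t\partial_t)\,\delta\in t\,V^0\D\cdot\delta .$$
As $t\partial_t$ is central in $V^0\D/tV^0\D$, Lemma \ref{upper} applies with $\U=V^0\D\cdot\delta$, $k=0$ and $B=b_\ia$. We conclude by part 2 of Proposition \ref{comp}. \fin

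\section{Few poles force smoothness}

\subsection{An equation of integral dependence}

For an isolated hypersurface singularity, Scherk \cite{Sch} and Varchenko \cite{Va} compared the logarithm of the monodromy with multiplication by $f$ in the Jacobian ring. We use the same principle: passing to principal symbols turns the minimal polynomial of the monodromy into an equation of integral dependence.

Let $\xi_j$, $\zeta_i$ and $\theta$ be the principal symbols of $\partial_{x_j}$, $\partial_{z_i}$ and $t\partial_t$. Put $L=L(\ia)$.

\begin{prop}\label{integral}
Let $q=(0,z_0,0)$ be a point of $W$. There is a relation
\begin{equation}\label{monic}
\theta^{Le}+\sum_{j=1}^e t^j\,a_j\,\theta^{L(e-j)}=0
\end{equation}
which holds on the conormal bundle of $W^*$ over a neighborhood of $q$. Here $a_j\in\OO_{Y,q}[\xi,\zeta]$ is homogeneous of degree $Lj$ in $(\xi,\zeta)$.
\end{prop}

\parag{Proof}
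We work with stalks at $q$. Put $F_p\V:=F_p\cap\V$ and $\mathcal G:=\Gr^F\V$. This is a graded module over $A:=\OO_{Y,q}[\xi,\zeta]$, on which $\theta$ acts as an $A$-linear map of degree one. Each graded piece of $\mathcal G$ is a subquotient of some $F_p$, so it is finitely generated over $\OO_{Y,q}$.

By (F3) we have $F_p\cap t\V=tF_p\V$. Hence $\mathcal G/t\mathcal G=\Gr^F(\V/t\V)$. This module is a finite extension of the modules $\Gr^F\Gr_V^\beta$ with $-1<\beta\le0$. So it is finitely generated over $A$, again by (F3). Nakayama's lemma, applied in each degree, shows that $\mathcal G$ is finitely generated over $A$.

The operator in \eqref{minpol} may be taken of order $L$, with principal symbol $\theta^L$. It sends $F_p\V$ into $F_{p+L}\cap t\V=tF_{p+L}\V$. Thus
$$\theta^L\mathcal G\subset t\,\mathcal G .$$
Apply the determinant trick to homogeneous generators of $\mathcal G$. It gives a homogeneous polynomial $\Pi$, of the form of the left-hand side of \eqref{monic}, which annihilates $\mathcal G$. Let $P\in V^0\D$ be an operator of order $Le$ with principal symbol $\Pi$.

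The coherent sheaf $F_0$ contains $\delta$ on $\{t\ne0\}$. So $t^k\delta$ lies in $F_0\V$ for $k$ large. Since $\Pi$ annihilates $\mathcal G$, we have $P\,t^k\delta\in F_{Le-1}$ at $q$, and hence near $q$. On $\{t\ne0\}$, the module $\Gr^F\M$ is the algebra of fiberwise polynomial functions on the conormal bundle of $W^*$, and the class of $t^k\delta$ generates it. So $\Pi$ vanishes on this bundle. \fin

\subsection{Proofs of Theorems \ref{Bthm} and \ref{Cthm}}

\parag{Proof of Theorem \ref{Bthm}}
We may use the standard norm. The inequality is clear where $f(x)=0$. Otherwise put $t=\Vert f(x)\Vert$ and $z=f(x)/t$. As $x$ tends to $0$, the point $(x,z,t)$ of $W^*$ approaches the compact set
$$W\cap\big(\{0\}\times S^{2r-1}\times\{0\}\big).$$
Cover this set by finitely many open sets on which a relation \eqref{monic} holds with bounded coefficients.

For $y\in\C^r$, the covector $\sum_i y_i\,d(tz_i-f_i)$ is conormal to $W^*$ at $(x,z,t)$. On this covector,
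$$\xi=-\sum_i y_i\,df_i(x),\qquad \zeta=ty,\qquad \theta=t\sum_i y_iz_i=\sum_i y_if_i(x).$$
The usual bound for the roots of a monic polynomial gives
$$\vert\theta\vert^L\le C\,\vert t\vert\,(\vert\xi\vert+\vert\zeta\vert)^L ,$$
which is \eqref{ineq}.

Now let $k\ge1$ be the largest integer with $\ia\subset\im^k$. There are $x_0\in\C^n$ and $v\in\C^r\setminus\{0\}$ such that $f(\varepsilon x_0)=\varepsilon^kv+O(\varepsilon^{k+1})$. Also $df(\varepsilon x_0)=O(\varepsilon^{k-1})$. Take $x=\varepsilon x_0$ and $y=\bar v$ in \eqref{ineq}. As $\varepsilon\to0^+$ we get
$$\varepsilon^{kL}=O\big(\varepsilon^{k+(k-1)L}\big).$$
Hence $kL\ge k+(k-1)L$, that is, $L\ge k$. \fin

\parag{Proof of Theorem \ref{Cthm}}
Conditions 2 and 3 are equivalent by Theorem \ref{A}. If $Z$ is smooth, then $W$ is smooth and $t$ is a submersion, so 3 holds. In that case 4 holds as well. Each of the conditions 3 and 4 implies $L(\ia)\le1$, the second by Corollary \ref{Acor}. So it remains to prove that $L(\ia)\le1$ implies that $Z$ is smooth at $0$. We use induction on $n$.

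By Theorem \ref{Bthm}, $\ia$ is not contained in $\im^2$. Choose local coordinates $(x_1,x')$ with $x_1\in\ia$. Then $\ia$ is generated by $x_1$ and by an ideal $\ia'$ of functions of $x'$. If $\ia'=0$, which is always the case when $n=1$, then $Z$ is smooth.

Otherwise, form $W$ with the generator $x_1$ and with generators of $\ia'$. The equation $x_1=tz_1$ eliminates $x_1$. So, near $t=0$, the pair $(W,t)$ is the product of the $z_1$-line with the corresponding pair for $\ia'$. The specialization for $\ia$, with its monodromy, is therefore the pull-back of the one for $\ia'$, up to a shift. Hence $L(\ia')=L(\ia)\le1$. By induction $\ia'$ defines a smooth germ, and so does $\ia$. \fin

\section{Examples}

The first two examples show that the bound $L(\ia)\ge k$ is attained for every $k$, once by $k$ series of simple poles and once by a single series of order $k$.

\parag{Powers of the maximal ideal}
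For $\ia=\im^k$, suitable multiples of the monomials of degree $k$ give $\Vert f\Vert^2=\vert x\vert^{2k}$. The poles are the points $-(n+j)/k$ with $j\in\N$, and they are simple. So $T$ is semi-simple, its eigenvalues are the $k$-th roots of unity, and $L(\im^k)=k$.

\parag{Minors and Pfaffians}
Let $\ia$ be generated by the maximal minors of a generic $k\times m$ matrix with $k\le m$, or by the sub-maximal Pfaffians of a generic skew-symmetric matrix of size $2k+1$. In both cases $\ia\subset\im^k$. By \cite{LRWW}, the polynomial $b_\ia$ is respectively
$$\prod_{i=m-k+1}^{m}(s+i)\qquad\text{and}\qquad\prod_{i=0}^{k-1}(s+2i+3).$$
So $k\le L(\ia)\le\deg b_\ia=k$. The Verdier monodromy is therefore unipotent, of nilpotent order exactly $k$. For any generators and any smooth Hermitian norm, all the poles of $\Vert f\Vert^{2\lambda}$ are integers and their highest order is $k$.

\parag{Warning}
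Condition 3 of Theorem \ref{Cthm} cannot be tested on the cohomology of the stalks. Take the three maximal minors of a generic $2\times3$ matrix. The variety $Z$ is smooth away from $0$, so only the points $(0,z)$ of the normal cone matter.

For $z=0$ the cohomology of the stalk is that of a point, because the specialization restricts to the constant sheaf on $Z$, up to a shift \cite{Ve}. Over $\C^3\setminus\{0\}$ the map $f$ is a homogeneous fibration with fiber $SL_2(\C)$. So for $z\ne0$ the stalk has the cohomology of $S^3$.

All these cohomology groups have dimension at most one, and $T$ is unipotent. Thus $T$ is the identity on each of them, although $Z$ is singular at $0$. By the previous example $T$ is not the identity on the perverse sheaf, and $\Vert f\Vert^{2\lambda}$ has double poles.

\begin{thebibliography}{LRWW}

\bibitem[AC]{AC} N. A'Campo, {\it Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973).

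\bibitem[B84a]{B84a} D. Barlet, {\it Contribution effective de la monodromie aux d\'eveloppements asymptotiques}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\bibitem[B84b]{B84b} D. Barlet, {\it Contribution du cup-produit de la fibre de Milnor aux p\^oles de $\vert f\vert^{2\lambda}$}, Ann. Inst. Fourier 34 (1984).

\bibitem[BM]{BM} J. Brian\c{c}on and Ph. Maisonobe, {\it Caract\'erisation g\'eom\'etrique de l'existence du polyn\^ome de Bernstein relatif}, Progr. Math. 134, Birkh\"auser, 1996.

\bibitem[BMS]{BMS} N. Budur, M. Musta\c{t}\u{a} and M. Saito, {\it Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006).

\bibitem[BSZ]{BSZ} N. Budur, Q. Shi and H. Zuo, {\it Polar loci of multivariable archimedean zeta functions}, preprint, 2025.

\bibitem[CDMO]{CDMO} Q. Chen, B. Dirks, M. Musta\c{t}\u{a} and S. Olano, {\it $V$-filtrations and minimal exponents for local complete intersections}, J. reine angew. Math. 811 (2024).

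\bibitem[DLY]{DLY} D. Davis, A. C. L\H{o}rincz and R. Yang, {\it Archimedean zeta functions, singularities, and Hodge theory}, preprint, 2024.

\bibitem[Di]{Di} B. Dirks, {\it Some applications of microlocalization for local complete intersection subvarieties}, preprint, 2023.

\bibitem[K]{K} M. Kashiwara, {\it Regular holonomic $\D$-modules and distributions on complex manifolds}, Adv. Stud. Pure Math. 8 (1987).

\bibitem[LVZ]{LVZ} E. Le\'on-Cardenal, W. Veys and W. A. Z\'u\~niga-Galindo, {\it Poles of Archimedean zeta functions for analytic mappings}, J. London Math. Soc. 87 (2013).

\bibitem[LRWW]{LRWW} A. C. L\H{o}rincz, C. Raicu, U. Walther and J. Weyman, {\it Bernstein--Sato polynomials for maximal minors and sub-maximal Pfaffians}, Adv. Math. 307 (2017).

\bibitem[LY]{LY} A. C. L\H{o}rincz and R. Yang, {\it Filtrations on $D$-modules and multiplicities of roots of Bernstein--Sato polynomials}, arXiv:2609.05215.

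\bibitem[Sab]{Sab} C. Sabbah, {\it Vanishing cycles and Hermitian duality}, Proc. Steklov Inst. Math. 238 (2002).

\bibitem[S88]{S88} M. Saito, {\it Modules de Hodge polarisables}, Publ. RIMS 24 (1988).

\bibitem[S90]{S90} M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sch]{Sch} J. Scherk, {\it On the monodromy theorem for isolated hypersurface singularities}, Invent. Math. 58 (1980).

\bibitem[Va]{Va} A. N. Varchenko, {\it On the monodromy operator in vanishing cohomology and the operator of multiplication by $f$ in the local ring}, Soviet Math. Dokl. 24 (1981).

\bibitem[Ve]{Ve} J.-L. Verdier, {\it Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983).

\end{thebibliography}

\end{document}
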